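\documentclass[10pt]{amsart}
\usepackage{amssymb,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Homology of Free Solvable Groups]{The Integral Homology of Free Solvable Groups and Iterated Hopf Invariants}
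\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=F/R$ be a free presentation of a group. For torsion-free $G$, the odd torsion in the integral homology of $F/R'$ was found by Kov\'acs, Kuz'min and St\"ohr. We determine the $2$-torsion, which completes the integral homology of the free solvable groups. For arbitrary $G$ we determine the torsion of $H_p(F/R')$ for every prime $p$, and in particular the torsion subgroup of $F/[R',F]$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a free group, let $R$ be a normal subgroup with commutator subgroup $R'$, and put $G=F/R$. The group
$$
\Phi=F/R'
$$
is called a \textit{free abelianized extension} of $G$. The free solvable groups are obtained by taking for $R$ a term of the derived series of $F$. The group $\Phi$ is always torsion-free~\cite{Hi}, but its integral homology need not be. The first example is due to C.~K.~Gupta~\cite{Gu}, who found elements of order $2$ in $H_2(F/F'')=F''/[F'',F]$. Two problems grew out of this example.

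The first is to describe the torsion of $H_n(\Phi)$ for all $n$ when $G$ is torsion-free. For an odd prime $p$, the $p$-torsion was found by Kuz'min~\cite{Ku87,Ku88} for $n<p^2$, by Hartley and St\"ohr~\cite{HS} for $n=p^2$, and by Kov\'acs, Kuz'min and St\"ohr~\cite{KKS} for all $n$. These theorems exclude the prime $2$, and the recent treatment in~\cite{GIM} also works over $\Z[1/2]$. The torsion in dimension two is known to be $H_4(G;\Z/2)$~\cite{Ku77,St87}, but we know of no earlier formula for the $2$-torsion in general. (Kuz'min returned to free solvable groups in~\cite{Ku93}, a note that we have not been able to consult.)

The second problem is to describe the torsion of $H_2(\Phi)=R'/[R',F]$ when $G$ is arbitrary. Kuz'min~\cite{Ku82} showed that its exponent divides $4$ and that elements of order $4$ occur. Such elements were studied further by St\"ohr~\cite{St89}, and special quotients $G$ have been treated explicitly. To our knowledge, no description valid for all $G$ has been given.

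We solve both problems. Homology has integer coefficients unless others are shown. For an abelian group $A$, write $tA$ for its torsion subgroup and $t_pA$ for the $p$-primary part of $tA$. For a partition $\lambda$, let $\ell(\lambda)$ be the number of parts and $r(\lambda)$ the number of distinct part sizes. Given a prime $p$ and $n\geq1$, define integers $c_p(n,i)$ by
$$
\sum_i c_p(n,i)x^i=\sum_\lambda x^{2\ell(\lambda)-r(\lambda)+1}(1+x)^{r(\lambda)-1},
$$
where $\lambda$ runs over the partitions of $n$ with all parts in $\{p,p^2,p^3,\ldots\}$.

\begin{thm}\label{theorem1.1}
Let $p$ be any prime and suppose that $G$ has no element of order $p$. Then for every $n\geq1$
$$
t_pH_n(\Phi)\cong\bigoplus_i H_{n+i}(G;\Z/p)^{\oplus c_p(n,i)}.
$$
\end{thm}

For odd $p$ this is a new proof of the result of~\cite{KKS}. For $p=2$ the first cases beyond dimension two are
\begin{align*}
t_2H_4(\Phi)&\cong H_6(G;\Z/2)\oplus H_8(G;\Z/2),\\
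t_2H_6(\Phi)&\cong H_9(G;\Z/2)\oplus H_{10}(G;\Z/2)\oplus H_{12}(G;\Z/2).
\end{align*}

The method has a parallel in Wu's work~\cite{Wu} on the minimal coalgebra retract $A^{\min}$ of the tensor algebra. For $p>2$ and a module $V$ of dimension $p-1$ concentrated in odd degrees, Wu proves that
$$
A^{\min}(V)\cong E(V)\otimes A^{\min}\bigl(V\otimes E_{p-1}(V)\bigr),
$$
where $E(V)$ is the exterior algebra and the second factor is detected by the $p\,$th James--Hopf invariant. The first factor ends in tensor length $p-1$ with a line. So the second factor reproduces the original object with lengths multiplied by $p$, and the step can be iterated.

A similar pattern appears in the tensor algebra $H_*(J(S^0))$ filtered by the powers of its augmentation ideal. We show that the torsion of $H_*(\Phi)$ is governed by a two-sided bar construction on the dual algebra, with end points $0$ and $1$. The Hopf invariant $u\mapsto\binom up$ cuts that algebra into pieces of height $p-1$, and each new generator is the old one times a top class, divided by $p!$. The Hopf invariant also sends both end points to $0$, so they can be told apart only in the bottom piece. This works equally well for $p=2$.

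The remaining theorems make no assumption on $G$. Bounds of the following type go back to Kuz'min~\cite{Ku82,Ku88}. Our concern is the power of $2$.

\begin{thm}\label{theorem1.2}
For any $G$ and $n\geq1$, the group $H_n(\Phi)$ is the direct sum of $tH_n(\Phi)$ and a free abelian group. The group $tH_n(\Phi)$ is annihilated by $n$ if $n$ is odd and by $2n$ if $n$ is even.
\end{thm}

\begin{cor}\label{corollary1.3}
Let $\Phi$ be the free solvable group of finite rank $d\geq2$ and derived length $l\geq2$. For $n\geq2$,
$$
H_n(\Phi)\cong\Z^{\oplus\aleph_0}\oplus\bigoplus_{p\mid n}(\Z/p)^{\oplus N_p},
$$
where $N_p=\sum_i c_p(n,i)\binom d{n+i}$ if $l=2$, and $N_p=\aleph_0$ if $l\geq3$.
\end{cor}

By Theorem~\ref{theorem1.2}, $p$-torsion cannot occur below dimension $p$. In that dimension we can account for the elements of finite order in $G$. Let $C\leq G$ have order $p$, and let $F_C\leq F$ be the preimage of its normalizer. Write $\bar f$ for the image in $G$ of $f\in F$. The group $F_C$ acts on $C$ by conjugation, and we have a homomorphism
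$$
\rho\colon U_C=C\rtimes F_C\longrightarrow G,\qquad \rho(c,f)=c\bar f.
$$
Put $\nu_C=\sum_{c\in C}c$ and $O_C=\Z C/(\nu_C)$. This is a $U_C$-module by $(c,f)a=c\bar fa\bar f^{-1}$. The maps $\rho$ and the augmentations $O_C\to\Z/p$ induce a map of bar complexes
$$
\theta\colon\bigoplus_{(C)}C_*(U_C;O_C)\longrightarrow C_*(G;\Z/p),
$$
where the sum is over the conjugacy classes of subgroups of order $p$.

\begin{thm}\label{theorem1.4}
For any $G$ and any prime $p$, there is an isomorphism
$$
tH_p(\Phi)\cong H_{p+2}(\cone\theta).
$$
\end{thm}

For $p=2$ the cone can be evaluated in terms of mod $2$ homology. Here $U_C=C\times F_C$. Let $e_j$ generate $H_j(C;\Z/2)$ and define
$$
\kappa_j\colon\bigoplus_{(C)}H_1(F_C;\Z/2)\longrightarrow H_{j+1}(G;\Z/2),\qquad \kappa_j(f)=\rho_*(e_j\times f).
$$
Let $K=\ker\kappa_2$. Let $A$ be the quotient of $H_4(G;\Z/2)$ by the images of all the groups $H_4(C;\Z/2)$, and let $\kappa\colon K\to A$ be induced by $\kappa_3$.

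\begin{thm}\label{theorem1.5}
Let $R$ be any normal subgroup of $F$, and let $T$ be the subgroup of elements of finite order in $F/[R',F]$. Then:
\begin{enumerate}
\item[1)] There is an exact sequence $0\to A\to T\stackrel{q}{\to}K\to0$.
\item[2)] $2x=\kappa(q(x))$ for every $x\in T$.
\item[3)] $T\cong(\Z/4)^{\oplus\rank\kappa}\oplus\ker\kappa\oplus\coker\kappa$.
\end{enumerate}
In particular, $F/[R',F]$ has an element of order $4$ if and only if $\kappa\neq0$.
\end{thm}

When $G$ has elements of order $p$ and $n$ is a proper multiple of $p$, we do not determine $t_pH_n(\Phi)$. In that case we prove only the bound of Theorem~\ref{theorem1.2}.

Section~\ref{section2} gives a model for the homology of $\Phi$ and reduces Theorem~\ref{theorem1.1} to a complex that does not depend on $G$. That complex is computed with Hopf invariants in Section~\ref{section3}. Section~\ref{section4} contains the proofs of Theorem~\ref{theorem1.2} and Corollary~\ref{corollary1.3}. Theorems~\ref{theorem1.4} and~\ref{theorem1.5} are proved in Sections~\ref{section5} and~\ref{section6}.

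\section{The Functor $P_n$ and the Cayley Graph}\label{section2}

Throughout, $\bfk=\Z_{(p)}$ and complexes are graded homologically. A simplicial or cosimplicial module is identified with its normalized complex, cosimplicial degree $m$ being counted as degree $-m$. For a module with both structures we take the total complex. We write $S^j$ and $\Lambda^j$ for symmetric and exterior powers, and $\HH_*(G;-)$ for hyperhomology. Two standard facts will be used.
\begin{enumerate}
\item[(a)] Let $Q$ be a bounded complex of projective $\bfk G$-modules that vanishes above degree $n$. Then $\HH_j(G;Q)=H_j(Q_G)$ is zero for $j>n$ and torsion-free for $j=n$.
\item[(b)] A quasi-isomorphism of simplicial, or of cosimplicial, free abelian groups with bounded normalized complexes is a homotopy equivalence. It therefore remains one when $S^j$ is applied levelwise~\cite{DP}.
\end{enumerate}

\subsection{The Functor $P_n$}
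Let $W$ be a free abelian group with an epimorphism $\epsilon\colon W\to\Z$. Put $W\la j\ra=\epsilon^{-1}(j)$ and $\bar W=W\la0\ra$. Denote by $[w]$ the basis element of the group ring $\Z[W]$ given by $w\in W$, and by $I$ the augmentation ideal of $\Z[\bar W]$. Each $\Z[W\la j\ra]$ is free of rank one over $\Z[\bar W]$. Thus there is an isomorphism
\begin{equation}\label{equation2.1}
S^n(\bar W)\cong\frac{I^n\,\Z[W\la j\ra]}{I^{n+1}\,\Z[W\la j\ra]},\qquad y_1\cdots y_n\longmapsto[w]\prod_{i=1}^n([y_i]-1),
\end{equation}
which does not depend on the choice of $w\in W\la j\ra$. Define
$$
P_n(W)=\Z[W\la1\ra]\big/I^{n+1}\,\Z[W\la1\ra].
$$
This is an affine version of Passi's polynomial construction~\cite{Pa}. It is functorial for homomorphisms commuting with $\epsilon$. We have $P_0(W)=\Z$ and natural exact sequences
\begin{equation}\label{equation2.2}
0\longrightarrow S^n(\bar W)\stackrel{\iota}{\longrightarrow}P_n(W)\stackrel{\pi}{\longrightarrow}P_{n-1}(W)\longrightarrow0.
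\end{equation}

\subsection{A Model for the Homology of $\Phi$}
Choose a basis of $F$ and let $X$ be the corresponding Cayley graph of $G$, regarded as a one-dimensional simplicial set. Then $G$ acts freely on $X$, the quotient is a $K(F,1)$, and $\pi_1(X)=R$. Let $Y=\Z X$ be the free simplicial abelian group on $X$, with $\epsilon(x)=1$ for each simplex $x$. The homology of $\bar Y$ is the relation module $M=R/R'$, in degree $1$.

\begin{lem}\label{lemma2.1}
Let $n\geq0$.
\begin{enumerate}
\item The homology of $S^n(\bar Y)$ is $\Lambda^nM$, concentrated in degree $n$.
\item $H_j(P_n(Y))=0$ for $j>n$, and $\iota$ induces an isomorphism on $H_n$.
\item $H_n(\Phi)\cong\HH_n(G;P_n(Y))$.
\end{enumerate}
\end{lem}

\begin{proof}
(1). By (b), we may replace $\bar Y$ by the nerve of the free abelian group $M$. The symmetric algebra of this nerve is the bar construction of the polynomial ring $S(M)$. Its homology ring is $\Tor^{S(M)}(\Z,\Z)=\Lambda M$, generated by $H_1(S^1(\bar Y))=M$.

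(2). This follows by induction from (1) and~\eqref{equation2.2}. The same sequences give
\begin{equation}\label{equation2.3}
H_j(P_n(Y))\cong H_j(P_j(Y))\cong H_j(S^j(\bar Y))\qquad(j\leq n).
\end{equation}

(3). Translation by a vertex identifies $Y\la1\ra$ with $\bar Y$. So $Y\la1\ra$ is a $K(M,1)$, and the $G$-map $X\to Y\la1\ra$ induces the abelianization $R\to M$ on fundamental groups. The Borel construction of $X$ is a $K(F,1)$. Hence that of $Y\la1\ra$ is a $K(\Phi,1)$, and
$$
H_*(\Phi)=\HH_*(G;\Z[Y\la1\ra]).
$$

If the action is ignored, the quotient map $\Z[Y\la1\ra]\to P_n(Y)$ is the ring map $\Z[\bar Y]\to\Z[\bar Y]/I^{n+1}$. The Pontryagin ring $H_*(\Z[\bar Y])$ is $\Lambda M$, with generators represented by the elements $[y]-1\in I$ for $1$-cycles $y$. A product of $j$ generators lies in $I^j$ and maps to the corresponding product in $S^j(\bar Y)$. By~\eqref{equation2.3}, the quotient map is therefore an isomorphism on $H_j$ for $j\leq n$. As $H_{n+1}(P_n(Y))=0$, its kernel has no homology in degrees $\leq n$. So it induces an isomorphism on $\HH_n(G;-)$.
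\end{proof}

\begin{lem}\label{lemma2.2}
For $i\geq1$, the complex $S^i(Y)$ vanishes above degree $i$. Its terms are permutation modules in which every stabilizer is finite of order dividing $i$.
\end{lem}

\begin{proof}
The group $S^i(Y)$ is free on the $i\,$th symmetric product of $X$, a simplicial set of dimension at most $i$. A simplex is a multiset of $i$ simplices of $X$. Its stabilizer permutes the support freely and preserves multiplicities.
\end{proof}

\subsection{The Complex $Z_n$}
Let $B$ be the cosimplicial abelian group with $B^m$ free on the ordered set $\{0,\ldots,m\}$. Denote its basis by $\beta_0,\ldots,\beta_m$ and put $\epsilon(\beta_a)=1$. The normalized complex of $B$ is an isomorphism $\Z\to\Z$, so $B$ is acyclic.

The group $\bar B^m$ has the basis $\beta_a-\beta_{a-1}$, $1\leq a\leq m$. Each codegeneracy kills one of these elements and takes the others to a basis. The normalized part of $S^j(\bar B^m)$ is thus spanned by the monomials involving all $m$ of them, and it vanishes for $m>j$. It follows that
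$$
Z_n=P_n(B)\otimes\bfk
$$
is a bounded complex of finitely generated free $\bfk$-modules. We let $G$ act trivially on it.

\begin{prop}\label{proposition2.3}
Suppose that $G$ has no element of order $p$, or that $n<p$. Then there is an exact triangle
$$
Z_n\longrightarrow P_n(Y)\otimes\bfk\longrightarrow Q
$$
in the derived category of $\bfk G$, where $Q$ is a bounded complex of projective modules that vanishes above degree $n$.
\end{prop}

\begin{proof}
Give $Y\oplus B$ the sum of the two augmentations, and let $\bar W$ be the kernel of this sum. Consider the $G$-maps
$$
P_n(Y)\longrightarrow P_n(Y\oplus B)\longleftarrow P_n(B).
$$
There is an exact sequence $0\to\bar B\to\bar W\to Y\to0$. Together with~\eqref{equation2.2}, it shows that the right-hand map is injective, and that its cokernel has a finite filtration with quotients
$$
S^i(Y)\otimes S^j(\bar B),\qquad i\geq1,\quad i+j\leq n.
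$$
Normalization is exact, so all three double complexes are bounded. Let $Q$ be the cokernel tensored with $\bfk$. By Lemma~\ref{lemma2.2} it vanishes above degree $n$. By the hypothesis, the stabilizers in that lemma have order prime to $p$, so the terms of $Q$ are projective.

It remains to see that the left-hand map is a quasi-isomorphism. In a fixed simplicial degree, $\bar Y\to\bar W$ is a monomorphism of cosimplicial groups with acyclic cokernel $B$. By (b) it induces a quasi-isomorphism on each $S^j$. By~\eqref{equation2.2}, the left-hand map is then a quasi-isomorphism in each simplicial degree, and so on total complexes.
\end{proof}

\section{Proof of Theorem~\ref{theorem1.1}}\label{section3}

\subsection{Hopf Invariants}
The James construction $J(S^0)$ is the monoid of non-negative integers, and its homology is a tensor algebra on one generator. The $p\,$th James--Hopf invariant replaces a word by the list of its subwords of length $p$. On $J(S^0)$ it is therefore the map
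$$
h(u)=\binom up.
$$
We work with the dual of the homology. Let $\calA$ be the ring of polynomials $f\in\Q[u]$ with $f(\Z)\subseteq\bfk$, and let $\calA_d$ consist of those of degree at most $d$. Then $\calA_d$ has the basis $\binom u0,\ldots,\binom ud$. It is the annihilator of the $(d+1)$st power of the augmentation ideal of $H_*(J(S^0);\bfk)$.

Put $u_0=u$ and $u_{k+1}=h(u_k)$, so that $u_k$ has degree $p^k$. Let $\calE$ be the $\bfk$-span of $1,u,\ldots,u^{p-1}$. The next lemma resembles Wu's decomposition. Bases of this kind are classical for integer-valued polynomials; see~\cite{CC}.

\begin{lem}\label{lemma3.1}
The map
$$
\calE\otimes\calA\longrightarrow\calA,\qquad e\otimes f\longmapsto e\cdot(f\circ h),
$$
is an isomorphism of filtered modules when degrees in the second factor are multiplied by $p$. Consequently $\calA_d$ has a basis consisting of the monomials $\prod_ku_k^{i_k}$ with $0\leq i_k<p$ and $\sum_k i_kp^k\leq d$.
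\end{lem}

\begin{proof}
For $0\leq i<p$, the polynomial $u^i\binom{h(u)}j$ has degree $i+pj$ and leading coefficient $1/(j!\,(p!)^j)$. The integers $j!\,(p!)^j$ and $(i+pj)!$ have the same $p$-adic valuation, namely $j+v_p(j!)$. So this polynomial generates $\calA_{i+pj}/\calA_{i+pj-1}$, which proves the first statement. Since $u_k\circ h=u_{k+1}$, the second follows by iteration.
\end{proof}

To retain the filtration we pass to the Rees algebra
$$
\calR=\bigoplus_{d\geq0}\calA_dz^d\subseteq\calA[z].
$$
The exponent of $z$ is called the \textit{weight}. Put
$$
w_k=u_kz^{p^k},\qquad\omega_k=\prod_{j=1}^{p-1}\bigl(w_k-jz^{p^k}\bigr).
$$
By Lemma~\ref{lemma3.1}, $\calR$ is free over $\bfk[z]$ on the monomials $\prod_kw_k^{i_k}$ with $0\leq i_k<p$. The element $\omega_k$ is a top class of the $k\,$th factor, and
\begin{equation}\label{equation3.1}
w_k\,\omega_k=p!\,w_{k+1}.
\end{equation}
In particular
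\begin{equation}\label{equation3.2}
\calR/(p,z)=\bigotimes_{k\geq0}\mathbb F_p[w_k]/(w_k^p).
\end{equation}

\subsection{Determination of $Z_n$}
For $j=0,1$, let $\bfk[z]_j$ denote $\bfk[z]$ regarded as an $\calR$-module by evaluation at $u=j$. Write $Z_n^*=\Hom_{\bfk}(Z_n,\bfk)$.

\begin{lem}\label{lemma3.2}
The complex $Z_n^*$ is the part of weight $n$ of the normalized two-sided bar construction $\mathrm{Bar}(\bfk[z]_0,\calR,\bfk[z]_1)$, formed over $\bfk[z]$.
\end{lem}

\begin{proof}
For a point $\sum_ax_a\beta_a$ of $B^m\la1\ra$, put $v_a=x_0+\cdots+x_{a-1}$. Then $v_0=0$, $v_{m+1}=1$, and $(v_1,\ldots,v_m)$ identifies $B^m\la1\ra$ with $\Z^m$. The dual of $P_n(B^m)\otimes\bfk$ is the module of functions with basis
$$
\binom{v_1}{j_1}\cdots\binom{v_m}{j_m},\qquad j_1+\cdots+j_m\leq n.
$$
This is the part of weight $n$ of the $m\,$th tensor power of $\calR$ over $\bfk[z]$.

The $a\,$th coface is the inclusion of the locus $x_a=0$, that is, $v_a=v_{a+1}$. Its dual multiplies two adjacent factors if $0<a<m$. It evaluates the first factor at $0$ if $a=0$, and the last factor at $1$ if $a=m$. A codegeneracy omits one of the coordinates $v_a$, so its dual inserts a factor $1$. These are the operators of the bar construction.
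\end{proof}

Since $\calR$ is free over $\bfk[z]$, the bar construction computes $\Tor^{\calR}(\bfk[z]_0,\bfk[z]_1)$. The tower of Hopf invariants gives a much smaller resolution, by Tate's method of adjoining variables~\cite{Ta}. Let
$$
\calT=\calR\otimes\Lambda(a_0,a_1,\ldots)\otimes\Gamma(b_1,b_2,\ldots),
$$
where $\Gamma$ denotes the divided power algebra, $a_k$ has degree $1$, $b_k$ has degree $2$, and both have weight $p^k$. Define an $\calR$-linear derivation by
$$
da_k=w_k,\qquad db_{k+1}=\omega_ka_k-p!\,a_{k+1},\qquad d\gamma_m(b_k)=db_k\cdot\gamma_{m-1}(b_k).
$$
Then $d^2=0$ by~\eqref{equation3.1}.

\begin{lem}\label{lemma3.3}
The complex $\calT$ is a free $\calR$-resolution of $\bfk[z]_0$.
\end{lem}

\begin{proof}
Every $u_k$ vanishes at $0$, so there is an augmentation $\calT\to\bfk[z]_0$. Let $\calT^+$ be the augmented complex. It is free over $\bfk[z]$, and it is finitely generated over $\bfk$ in each weight. By~\eqref{equation3.2}, $\calT/(p,z)$ is the tensor product over $k\geq0$ of the complexes
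$$
\mathbb F_p[w_k]/(w_k^p)\otimes\Lambda(a_k)\otimes\Gamma(b_{k+1}),\qquad da_k=w_k,\quad db_{k+1}=w_k^{p-1}a_k.
$$
Each of these is the periodic resolution of $\mathbb F_p$ whose maps are alternately $w_k$ and $w_k^{p-1}$. Thus $\calT^+/(p,z)$ is acyclic. By Nakayama's lemma, so is $\calT^+/z$. Multiplication by $z$ is then bijective on $H_*(\calT^+)$. As the weights are non-negative, $H_*(\calT^+)=0$.
\end{proof}

\begin{prop}\label{proposition3.4}
The complex $Z_n^*$ is homotopy equivalent to the part of weight $n$ of
$$
\bigotimes_{k\geq1}\bigl(\Lambda(a_k)\otimes\Gamma(b_k)\bigr),\qquad da_k=0,\quad db_k=-p!\,a_k.
$$
For $n\geq1$ and all $i$, we have $H_{-i}(Z_n)\cong(\Z/p)^{\oplus c_p(n,i)}$.
\end{prop}

\begin{proof}
By Lemmas~\ref{lemma3.2} and~\ref{lemma3.3}, we may compute with $\calT\otimes_{\calR}\bfk[z]_1$. Since $h(1)=h(0)=0$, evaluation at $1$ sends $w_0$ to $z$ and $w_k$ to $0$ for $k\geq1$. It sends $\omega_0$ to $0$, because of the factor $w_0-z$, and it sends every other $\omega_k$ to a multiple of $z$. So the differential becomes
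$$
da_0=z,\qquad db_1=-p!\,a_1,
$$
and, for $k\geq1$,
$$
da_k=0,\qquad db_{k+1}\in-p!\,a_{k+1}+z\,\bfk[z]\,a_k.
$$
Hence $\calD=\bfk[z]\otimes\Lambda(a_1,a_2,\ldots)\otimes\Gamma(b_1,b_2,\ldots)$ is a subcomplex, and the whole complex $\calD\oplus a_0\calD$ is the cone of multiplication by $z$ on $\calD$. This cone is quasi-isomorphic to $\calD/z$, which is the complex in the statement. In each weight we have bounded complexes of free $\bfk$-modules, so they are homotopy equivalent.

For $m\geq1$, the part of weight $mp^k$ of $\Lambda(a_k)\otimes\Gamma(b_k)$ has the basis $\gamma_m(b_k)$, $a_k\gamma_{m-1}(b_k)$, and its differential is $p$ times a unit. Its dual has homology $\Z/p$ in degree $-2m$. Thus $Z_n$ is equivalent to a direct sum indexed by the sequences $(m_1,m_2,\ldots)$ with $\sum_k m_kp^k=n$, that is, by the partitions $\lambda$ of $n$ with parts in $\{p,p^2,\ldots\}$. The summand for $\lambda$ is a tensor product of $r(\lambda)$ of these duals. By the K\"unneth formula, its homology consists of $\binom{r(\lambda)-1}j$ copies of $\Z/p$ in degree $-2\ell(\lambda)+j$, for $0\leq j<r(\lambda)$. Summing over $\lambda$ gives the numbers $c_p(n,i)$.
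\end{proof}

\subsection{Proof of Theorem~\ref{theorem1.1}}
Lemma~\ref{lemma2.1}, Proposition~\ref{proposition2.3} and (a) give an exact sequence
$$
0\longrightarrow\HH_n(G;Z_n)\longrightarrow H_n(\Phi)\otimes\bfk\longrightarrow\HH_n(G;Q)
$$
whose last term is torsion-free. The group $G$ acts trivially on $Z_n$ and $\bfk$ is a principal ideal domain. So $Z_n$ is quasi-isomorphic to its homology, as a complex of $\bfk G$-modules. By Proposition~\ref{proposition3.4},
$$
\HH_n(G;Z_n)\cong\bigoplus_iH_{n+i}(G;\Z/p)^{\oplus c_p(n,i)}.
$$
This is a torsion group. It is therefore the torsion subgroup of $H_n(\Phi)\otimes\bfk$, which is $t_pH_n(\Phi)$.\hfill$\Box$

\section{Proof of Theorem~\ref{theorem1.2}}\label{section4}

\subsection{Proof of Theorem~\ref{theorem1.2}}
Here $G$ is arbitrary and we work over $\Z$. Let
$$
\partial\colon S^n(\bar Y)\longrightarrow Y\otimes S^{n-1}(\bar Y),\qquad \partial(y_1\cdots y_n)=\sum_{i=1}^ny_i\otimes\prod_{j\neq i}y_j.
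$$

\begin{lem}\label{lemma4.1}
There is a simplicial $G$-map $\Delta\colon P_n(Y)\to Y\otimes P_{n-1}(Y)$ such that $(\epsilon\otimes1)\Delta=\pi$ and $\Delta\iota=(1\otimes\iota)\partial$.
\end{lem}

\begin{proof}
The map $\Z[Y]\to Y\otimes\Z[Y]$ given by $[y]\mapsto y\otimes[y]$ is a derivation. It therefore carries $I^{n+1}\Z[Y\la1\ra]$ into $Y\otimes I^n\Z[Y\la1\ra]$ and induces $\Delta$. The first identity holds because $\epsilon=1$ on $Y\la1\ra$. The second is the Leibniz rule applied to~\eqref{equation2.1}.
\end{proof}

\begin{lem}\label{lemma4.2}
For $m=n$ and for $m=2-n$, there is a simplicial $G$-map
$$
\mu\colon Y\otimes S^{n-1}(\bar Y)\longrightarrow P_n(Y)
$$
such that $\mu\partial=nm\,\iota$.
\end{lem}

\begin{proof}
Write $m=1-s(n-1)$ with $s=\pm1$. Let $\sigma\colon S(Y)\to\Z[Y]$ be the simplicial ring map with $\sigma(x)=s[sx]$ for each simplex $x$ of $X$. It is $G$-equivariant. For simplices $x,x'$ of the same dimension,
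$$
\sigma(x-x')=s\bigl([s(x-x')]-1\bigr)[sx']\equiv\bigl([x-x']-1\bigr)[sx']\pmod{I^2\,\Z[Y\la s\ra]}.
$$
Such differences span $\bar Y$. So for $f\in S^{n-1}(\bar Y)$, the element $\sigma(f)$ lies in $I^{n-1}\Z[Y\la s(n-1)\ra]$ and represents $f$ under~\eqref{equation2.1}. Define
$$
\mu(x\otimes f)=[mx]\,\sigma(f).
$$
The right side lies in $\Z[Y\la1\ra]$ by the choice of $m$. Since $[mx]-[mx']$ represents $m(x-x')$ under~\eqref{equation2.1}, we get $\mu(y\otimes f)=m\,\iota(yf)$ for $y\in\bar Y$. Each of the $n$ terms of $\partial(y_1\cdots y_n)$ is thus sent to $m\,\iota(y_1\cdots y_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem1.2}]
The complex $Y$ is induced along $F\to G$ from the chain complex of the universal cover of $X$, which is a free $\Z F$-resolution of $\Z$ of length one. By the Eilenberg--Zilber theorem, $\HH_*(G;Y\otimes N)=\HH_*(F;N)$ for every simplicial $G$-module $N$. If $N$ has no homology above degree $n-1$, then $\HH_n(F;N)=H_1(F;H_{n-1}(N))$. So by Lemma~\ref{lemma2.1}, $1\otimes\iota$ induces an isomorphism
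\begin{equation}\label{equation4.1}
\HH_n(G;Y\otimes S^{n-1}(\bar Y))\cong\HH_n(G;Y\otimes P_{n-1}(Y)),
\end{equation}
and both sides are $H_1(F;\Lambda^{n-1}M)$. This is a subgroup of a direct sum of copies of $\Lambda^{n-1}M$, and so it is free abelian. The image of $\Delta_*$ on $H_n(\Phi)=\HH_n(G;P_n(Y))$ is therefore free abelian.

Let $x\in\ker\Delta_*$. By Lemma~\ref{lemma4.1}, $\pi_*x=0$, so $x=\iota_*\xi$ for some $\xi\in\HH_n(G;S^n(\bar Y))$. By the same lemma and~\eqref{equation4.1}, $\partial_*\xi=0$. Lemma~\ref{lemma4.2} now gives
$$
n^2x=0=n(2-n)x.
$$
Hence $\ker\Delta_*$ is annihilated by $n\gcd(n,2)$. As the quotient by this kernel is free abelian, the kernel equals $tH_n(\Phi)$ and is a direct summand.
\end{proof}

\subsection{Free Solvable Groups}
\begin{proof}[Proof of Corollary~\ref{corollary1.3}]
Here $G$ is free solvable of derived length $l-1$. It is residually torsion-free nilpotent~\cite{Gr}, so it is torsion-free and has a total order invariant on both sides.

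We first show that $H_n(\Phi)$ has infinite rank for $n\geq2$. By Propositions~\ref{proposition2.3} and~\ref{proposition3.4}, $\HH_{n+1}(G;P_{n-1}(Y))\otimes\Q=0$. So $\iota_*\colon(\Lambda^nM)_G\to H_n(\Phi)$ is rationally injective, and it suffices to treat $(\Lambda^nM)_G$.

Since $M$ is a non-zero submodule of a free $\Z G$-module, there is a $G$-map $M\to\Z G$ whose image contains some $\alpha\neq0$. Let $a$ and $b$ be the least and greatest elements of the support of $\alpha$. Choose $g_1=1,g_2,\ldots,g_n$ with $g_jb<g_{j+1}a$ for all $j<n$. There are infinitely many choices for $g_2$.

The group $(\Lambda^n\Z G)_G$ is free abelian on the orbits of increasing $n$-tuples. The product $g_1\alpha\wedge\cdots\wedge g_n\alpha$ involves the tuple $(g_1a,g_2b,\ldots,g_nb)$ with non-zero coefficient. If $g\in G$ carries this tuple to one that also occurs, then $gg_1a\geq g_1a$ and $gg_2b\leq g_2b$, so $g=1$. Thus its orbit has non-zero coefficient in the coinvariants. Different choices of $g_2$ give different orbits. A subgroup of finite rank involves only finitely many orbits, so the image of $(\Lambda^nM)_G$ has infinite rank.

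All the homology groups are countable. Now apply Theorems~\ref{theorem1.1} and~\ref{theorem1.2}, noting that some $c_p(n,i)$ is non-zero exactly when $p$ divides $n$. If $l=2$, then $H_j(G;\Z/p)$ has dimension $\binom dj$. If $l\geq3$, it has dimension $\aleph_0$ for $j\geq2$, because $H_j(G)$ has a free summand of infinite rank by the argument just given.
\end{proof}

\section{Proof of Theorem~\ref{theorem1.4}}\label{section5}

In this section $G$ is arbitrary and all modules are tensored with $\bfk$ without change of notation. Neither side of Theorem~\ref{theorem1.4} is affected. Indeed $tH_p(\Phi)$ is a $p$-group by Theorem~\ref{theorem1.2}. Also $H_j(C;O_C)$ is $\Z/p$ for even $j$ and zero for odd $j$, so the homology groups of $\cone\theta$ are $p$-groups.

\begin{lem}\label{lemma5.1}
$H_p(\Phi;\bfk)\cong\HH_p(G;S^p(\bar Y))$.
\end{lem}

\begin{proof}
The complex $Z_{p-1}$ is acyclic by Proposition~\ref{proposition3.4}. By Proposition~\ref{proposition2.3} and (a), $\HH_j(G;P_{p-1}(Y))=0$ for $j\geq p$. Now use~\eqref{equation2.2} and Lemma~\ref{lemma2.1}.
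\end{proof}

Let $\delta$ be the derivation of $S(Y)$ that equals $\epsilon$ on $Y$. Sequences like the next one appear in the earlier work on this subject; compare~\cite{St87,HS}.

\begin{lem}\label{lemma5.2}
There is an exact sequence of simplicial $\bfk G$-modules
$$
0\longrightarrow S^p(\bar Y)\longrightarrow S^p(Y)\stackrel{\delta}{\longrightarrow}S^{p-1}(Y)\longrightarrow\Z/p\longrightarrow0,
$$
where the last map sends each monomial in the simplices of $X$ to $1$.
\end{lem}

\begin{proof}
Fix a simplicial degree and choose a simplex $x$. Then $S(Y)=S(\bar Y)[x]$ and $\delta=d/dx$. The map $x^jS^{p-j}(\bar Y)\to x^{j-1}S^{p-j}(\bar Y)$ is multiplication by $j$. It is bijective for $0<j<p$, and for $j=p$ it is injective with cokernel $\Z/p$.
\end{proof}

Let $\calK$ be the cone of $\delta\colon S^p(Y)\to S^{p-1}(Y)$. By Lemmas~\ref{lemma5.1} and~\ref{lemma5.2}, there is a map $\calK\to\Z/p$ with
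\begin{equation}\label{equation5.1}
\HH_{p+2}(G;\cone(\calK\to\Z/p))\cong H_p(\Phi;\bfk).
\end{equation}
We now isolate the part of $\calK$ that is not projective. Consider the square
$$
\begin{CD}
\bigoplus_C\bfk(X/C)@>{\nu}>>\bigoplus_C Y\\
@V{\phi}VV @VV{\psi}V\\
S^p(Y)@>{\delta}>>S^{p-1}(Y),
\end{CD}
$$
where $C$ runs over all subgroups of order $p$, and on the summands indexed by $C$
$$
\nu(Cx)=\sum_{c\in C}cx,\qquad\phi(Cx)=\prod_{c\in C}cx,\qquad\psi(x)=\prod_{1\neq c\in C}cx.
$$
The square commutes by the Leibniz rule. It is equivariant when $G$ permutes the summands by conjugation. Put $\calL=\cone\nu$, so that the square gives a map $\calL\to\calK$.

\begin{lem}\label{lemma5.3}
Let $Q=\cone(\calL\to\calK)$. Then $\HH_{p+2}(G;Q)=0$, and $\HH_{p+1}(G;Q)$ is torsion-free.
\end{lem}

\begin{proof}
The complex $Q$ contains $\cone\psi$, and the quotient is $\cone\phi$ shifted up by one. By Lemma~\ref{lemma2.2}, $\cone\psi$ consists of projective modules and vanishes above degree $\max(p-1,2)\leq p$. So $\HH_j(G;Q)$ embeds in $\HH_{j-1}(G;\cone\phi)$ for $j\geq p+1$.

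A monomial of $S^p(Y)$ with non-trivial stabilizer $C$ has $|C|=p$, and it is the product over a single $C$-orbit. Thus $\phi$ maps the basis of its source bijectively onto the monomials with non-trivial stabilizer. Hence $\cone\phi$ is quasi-isomorphic to $\coker\phi$, a complex of free $\bfk G$-modules that vanishes above degree $p$. Now apply (a).
\end{proof}

\begin{lem}\label{lemma5.4}
$\HH_*(G;\cone(\calL\to\Z/p))\cong H_*(\cone\theta)$.
\end{lem}

\begin{proof}
As $\nu$ is injective, we may replace $\calL$ by $\bigoplus_CY/\nu_CY$. The map to $\Z/p$ is induced by $\epsilon$ on each summand. Let $E$ be a free $\bfk G$-resolution of $\bfk$. The contribution of the conjugacy class of $C$ to $(\calL\otimes E)_G$ is then
\begin{equation}\label{equation5.2}
\bigl((Y/\nu_CY)\otimes E\bigr)_{N_G(C)}.
\end{equation}

Let $\tilde Y$ be the chain complex of the universal cover of $X$, and write $y\mapsto\bar y$ for its projection to $Y$. Let $U_C$ act on $\tilde Y$ through $F_C$ and on $E$ through $\rho$. Then $\tilde Y\otimes E$ is a free resolution of $\bfk$ over $U_C$. So $C_*(U_C;O_C)$ may be replaced by
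\begin{equation}\label{equation5.3}
(\tilde Y\otimes O_C\otimes E)_{U_C},
\end{equation}
with $\theta$ induced by the augmentations of $\tilde Y$ and $O_C$.

The image of $\rho$ is $N_G(C)$, and its kernel consists of the pairs $(\bar f^{-1},f)$ with $\bar f\in C$. The formula $y\otimes a\mapsto a\bar y$ defines a $\rho$-equivariant map $\tilde Y\otimes\bfk C\to Y$. Taking coinvariants first under $R$ and then under $(\ker\rho)/R\cong C$, we see that it identifies $(\tilde Y\otimes\bfk C)_{\ker\rho}$ with $Y$. It therefore identifies $(\tilde Y\otimes O_C)_{\ker\rho}$ with $Y/\nu_CY$. So the complexes~\eqref{equation5.2} and~\eqref{equation5.3} are isomorphic, compatibly with their maps to $(\Z/p\otimes E)_G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem1.4}]
The composite $\calL\to\calK\to\Z/p$ gives an exact triangle
$$
Q\longrightarrow\cone(\calL\to\Z/p)\longrightarrow\cone(\calK\to\Z/p).
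$$
By~\eqref{equation5.1} and Lemmas~\ref{lemma5.3} and~\ref{lemma5.4}, we obtain an exact sequence
$$
0\longrightarrow H_{p+2}(\cone\theta)\longrightarrow H_p(\Phi;\bfk)\longrightarrow\HH_{p+1}(G;Q).
$$
The first group is a torsion group and the last is torsion-free. So the first group is the torsion subgroup of the middle one.
\end{proof}

\section{Proof of Theorem~\ref{theorem1.5}}\label{section6}

\begin{proof}[Proof of Theorem~\ref{theorem1.5}]
Since $\Phi$ is torsion-free, $T$ lies in the central subgroup $R'/[R',F]$. By Hopf's formula this subgroup is $H_2(\Phi)$. Thus $T\cong H_4(\cone\theta)$ by Theorem~\ref{theorem1.4} with $p=2$.

(1). The module $O_C$ is $\Z$, with $C$ acting by sign and $F_C$ acting trivially. Use the periodic resolution for $C$ and the resolution of length one for $F_C$. Then $C_*(U_C;O_C)$ is replaced by the complex with summands
$$
\Z e_j\ \text{ in degree }j,\qquad e_j\otimes H_1(F_C)\ \text{ in degree }j+1\qquad(j\geq0),
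$$
and with differential given by $de_{2i+1}=-2e_{2i}$ and $de_{2i}=0$. The map $\theta$ factors through reduction mod $2$, where $e_j\otimes f$ represents $e_j\times f$.

It follows that $H_4(U_C;O_C)=\Z/2$, and that $\theta_*$ takes its generator to the image of $e_4\in H_4(C;\Z/2)$. Similarly $H_3(U_C;O_C)=e_2\otimes H_1(F_C;\Z/2)$, and on the sum of these groups $\theta_*=\kappa_2$. The long exact sequence of the cone now gives (1).

(2). Write the differential of the cone as $d(v,y)=(-dv,\theta v+dy)$. An element $x\in T$ is represented by a cycle $(v,y)$, where $y\in C_4(G;\Z/2)$ and $v$ is a $3$-cycle. Necessarily $v=\sum_Ce_2\otimes f_C$ with $f_C\in H_1(F_C)$, and $q(x)$ is the reduction of $(f_C)$ mod $2$. Put $v'=\sum_Ce_3\otimes f_C$. Then
$$
2(v,y)=(2v,0),\qquad d(v',0)=(2v,\theta v').
$$
So $2x$ is represented by $(0,\theta v')$, and the class of $\theta v'$ is $\kappa_3(q(x))$.

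(3). Extend a basis of $\ker\kappa$ to a basis of $K$ and lift it to $T$. By (2), the lifts from $\ker\kappa$ have order $2$. The other lifts have order $4$, and their doubles form a basis of the image of $\kappa$. Adjoin a basis of a complement of that image in $A$. By (1), $T$ is the direct sum of the cyclic groups generated by all these elements.
\end{proof}

The maps $\kappa_j$ factor through the epimorphisms $H_1(F_C;\Z/2)\to H_1(N_G(C);\Z/2)$. So $2T$, which is the image of $\kappa$, depends only on $G$. This independence of the presentation is due to Zerck; see~\cite{St89}.

As an illustration, let $G=\Z/2\times\Z/2$ and let $F$ have finite rank $d\geq2$. The Pontryagin ring $H_*(G;\Z/2)$ is the divided power algebra on two classes $x,y$ of degree one. On the summand for $\tau\in\{x,y,x+y\}$ we have $\kappa_j(f)=\gamma_j(\tau)\bar f$. The map $\kappa_2$ is onto, so $\dim K=3d-4$. The space $A$ has the basis $\gamma_3(x)y$, $x\gamma_3(y)$. Place one element $f$ with $\bar f=x$ in all three summands. Then $\kappa_2$ gives $x\cdot xy=0$, and $\kappa_3$ gives $\gamma_3(x)y$. By symmetry $\kappa$ is onto, and therefore
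$$
T\cong(\Z/4)^{\oplus2}\oplus(\Z/2)^{\oplus(3d-6)}.
$$

\end{document}
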